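\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{microtype,amsmath,amssymb,amsthm,cite,hyperref}

\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Undirected and Directed Multicuts\\ in Surface-Embedded Graphs with Few Terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $G$ be a weighted graph with $n$ edges and $t$ terminals, embedded on a surface of Euler genus~$g$. Colin de Verdi\`ere showed that a minimum multicut of~$G$ can be found in $(g+t)^{O(g+t)}n^{O(\sqrt{g^2+gt+t})}$ time. We reduce the first factor to~$2^{O(t)}$. For the multiway cut problem we remove it altogether, which is new even in the plane.

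  We also extend polynomial-time solvability to \emph{directed} graphs, for which we compute a minimum multicut in $n^{O(g+t)}$ time. Already in the plane, neither the $t$ in the factor~$2^{O(t)}$ nor the $t$ in the exponent for directed graphs can be replaced with~$t^{1-\varepsilon}$, unless the Satisfiability Hypothesis fails.
\end{abstract}

\section{Introduction}

Separating several pairs of vertices of a network at minimum cost is hard in general, but it becomes tractable if the network is undirected, lies on a fixed surface, and has a fixed number of terminals~\cite{cdv}. This result suggests two questions:
\begin{enumerate}
\item The known algorithm tries superexponentially many shapes for the solution. How much of this enumeration is needed?
\item Is the problem still tractable if some links of the network are one-way?
\end{enumerate}

To be precise, let $G=(V,E)$ be a graph with positive edge weights, $T\subseteq V$ a set of \emphdef{terminals}, and $R$ a non-empty set of pairs of distinct terminals. A \emphdef{multicut} is a set $E'\subseteq E$ such that $G-E'$ has no path from $a$ to~$b$ for any $(a,b)\in R$. If $G$ is directed, the pairs are ordered and the paths are directed. We look for a multicut of minimum weight. In the \emphdef{multiway cut problem}, $R$ contains all pairs. We assume throughout that $G$ has $n$ edges and is cellularly embedded on a surface, orientable or not, of Euler genus~$g$, and we let $t=|T|$.

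\begin{theorem}\label{T:undir}
  If $G$ is undirected, a minimum multicut can be computed in $2^{O(t)}n^{O(\sqrt{g^2+gt+t})}$ time. If $R$ consists of all the pairs that are separated by some given partition of~$T$, in particular for the multiway cut problem, the running time is $n^{O(\sqrt{g^2+gt+t})}$.
\end{theorem}

\begin{theorem}\label{T:dir}
  If $G$ is directed, a minimum multicut can be computed in $n^{O(g+t)}$ time.
\end{theorem}

All hidden constants are absolute.

\subsection*{Comparison with Earlier Work}

For \textbf{undirected multicut}, the best previous bound is the $(g+t)^{O(g+t)}n^{O(\sqrt{g^2+gt+t})}$ of Colin de Verdi\`ere~\cite{cdv}. (We write the exponent as in~\cite{ccmm}, so that it is also correct for $g=0$.) Focke et al.~\cite{fhlm} lowered the exponent for demand patterns close to bicliques, and for terminals lying on few faces. Theorem~\ref{T:undir} needs no such assumption.

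\smallskip

For \textbf{planar multiway cut}, Klein and Marx~\cite{km} obtained $2^{O(t)}n^{O(\sqrt t)}$ time, improving on Dahlhaus et al.~\cite{djpsy}; their bound is sometimes quoted without its first factor. Pandey and van Leeuwen~\cite{pvl} obtained $2^{O(k^2\log k)}n^{O(\sqrt k)}$ time when $k$ faces cover the terminals. Theorem~\ref{T:undir} extends the bound of Klein and Marx to all planar multicut instances. For planar multiway cut with $n$ polynomial in~$t$, it lowers their running time from $2^{O(t)}$ to $2^{O(\sqrt t\log t)}$.

\smallskip

In general \textbf{directed graphs}, multiway cut is NP-hard with two terminals~\cite{gvy94}. For planar digraphs, multicut has been studied from the viewpoint of approximation; see Chekuri and Jain~\cite{cj} and the references therein. We know of no earlier exact polynomial-time algorithm for a fixed number of terminals, even in the plane.

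\smallskip

Concerning \textbf{lower bounds}, we do not improve the exponent of~$n$ in the undirected case. The reductions of Marx~\cite{marx} and Cohen-Addad et al.~\cite{ccmm} tie it to the complexity of the clique problem and of binary constraint satisfaction. Their conclusions were stated under the Exponential Time Hypothesis, refutations of which have recently been announced (see~\cite{sh}). We therefore use the weaker \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt. It implies that, for every $\varepsilon>0$, vertex cover and clique cannot be solved in $2^{O(N^{1-\varepsilon})}$ time on $N$-vertex graphs~\cite{sh}. Vertex cover is multicut in a star with $N$ leaves~\cite{gvy97}, so SH rules out $2^{O(t^{1-\varepsilon})}n^{O(\sqrt t)}$ time for planar multicut. Thus the two bounds of Theorem~\ref{T:undir} have to differ, although we leave open whether a factor $2^{o(t)}$ is achievable. Appendix~\ref{A:clique} shows that SH also rules out $n^{O(t^{1-\varepsilon})}$ time for planar digraphs.

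\subsection*{Overview of the Proof Techniques}

Both algorithms assemble a solution from small pieces by dynamic programming. A set of pieces is remembered only through an additive \emph{signature}, which suffices to certify that the final result is a multicut (Section~\ref{S:sign}). This is a homological certificate, in the spirit of Chambers et al.~\cite{cen}. The task is then to list few signatures from which an optimal solution can be built.

In the undirected case, we follow~\cite{km,cdv} in cutting the surface along a graph through the terminals and bounding its crossings with the dual of the solution by an exchange argument. The bound in~\cite{cdv} is $O(g+t)$ crossings \emph{per edge}. We cut along a shortest cut graph and a shortest tour of the terminals (Section~\ref{S:planar}), and obtain $O(g+t)$ crossings \emph{in total} (Section~\ref{S:struct}). Section~\ref{S:undir} deduces Theorem~\ref{T:undir}. The idea of cutting along an optimal network comes from Klein and Marx~\cite{km}, who use a Steiner tree in the plane. Describing sets of terminals by a few cuts in a known network is borrowed from algorithms for subset TSP and Steiner tree~\cite{kmtsp,mpp}.

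In the directed case, we label each vertex with the set of terminals that reach it after the multicut is removed. A potential argument decomposes the surface along curves on which the label changes $O(g+t)$ times (Section~\ref{S:dirstruct}). This plays the role of the width bound of Feldmann and Marx for directed Steiner networks~\cite{fm}. We then enumerate the possible labels and curves (Section~\ref{S:enum}); the enumeration of the curves is akin to Schrijver's enumeration of homology types~\cite{schrijver}.

\section{Preliminaries}\label{S:prelim}

We use standard terminology for graphs on surfaces~\cite{mt}. The surface~$S$ is compact, connected, and without boundary. Graphs may have loops and multiple edges. An embedding is \emphdef{cellular} if all faces are open disks, and a \emphdef{cut graph} is a cellularly embedded graph with one face. A non-empty embedded graph with $v$ vertices, $e$ edges, and $f$ faces satisfies $v-e+f\ge2-g$, with equality in the cellular case. In particular $g,t=O(n)$.

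The minimum weight of a multicut does not change if we add edges of weight zero, or if we subdivide an edge, both halves inheriting its weight and direction. Moreover, solutions transfer back in the obvious way. By subdividing every edge and joining a new vertex in each face to all corners of that face, we can turn $G$ into a \emphdef{triangulation}, in which every face is a triangle with three distinct vertices. Polynomial changes in~$n$ do not affect our bounds.

We rely on three known results.
\begin{itemize}
\item In an edge-weighted graph of size~$n$ cellularly embedded on~$S$, a minimum-weight subgraph that is a cut graph can be computed in $n^{O(g+1)}$ time (Erickson and Har-Peled~\cite{eh}).
\item In an edge-weighted planar graph of size~$n$, a shortest closed walk through $k$ given vertices can be computed in $2^{O(\sqrt k\log k)}n^{O(1)}$ time (Marx et al.~\cite{mpp}).
\item A graph of size~$p$ embedded on~$S$ has pathwidth $O(\sqrt{(g+1)p})$ (see~\cite[Lemma~7.2]{cdv}).
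\end{itemize}

\section{Labelings and Signatures}\label{S:sign}

In this section, $G$ is a triangulation. If it is undirected, we orient its edges arbitrarily for bookkeeping, and regard $R$ as symmetric. We fix a \emphdef{frame}: a cellularly embedded graph~$K$ such that $T\subseteq V(K)\subseteq V(G)$ and whose edges are paths in~$G$. The edges of~$K$ and the boundaries of the triangles are oriented arbitrarily.

A \emphdef{label} is a subset of~$T$, identified with its indicator vector in~$\ZZ^T$. A label~$A$ is \emph{allowed} at a terminal~$b$ if $b\in A$ and no $a\in A$ satisfies $(a,b)\in R$. At the other vertices, all labels are allowed. There are two kinds of \emphdef{pieces}.
\begin{itemize}
\item An \emph{edge piece} is a pair $(e,d)$ with $e\in E$ and $0\ne d\in\{-1,0,1\}^T$. It is \emph{charged} if $G$ is undirected or $d$ has a negative coordinate.
\item A \emph{vertex piece} is a pair $(v,A)$ with $v\in V(K)$ and $A$ allowed at~$v$.
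\end{itemize}
A charged piece costs the weight of its edge; the other pieces cost nothing.

Let $P$ be a multiset of pieces. Let $x(e)$ be the sum of the vectors~$d$ over its pieces $(e,d)$, and $y(v)$ the sum of the labels~$A$ over its pieces $(v,A)$. For a walk~$W$ in~$G$, let $x(W)$ be the sum of~$x$ along~$W$, edges traversed backwards being counted negatively. The \emphdef{signature} of~$P$ is the pair $(\sigma,\mu)$, where $\mu(v)$ is the number of vertex pieces at~$v\in V(K)$, and
\begin{align*}
  \sigma(f)&=x(\partial f)&&\text{for each triangle~$f$,}\\
  \sigma(k)&=y(u)+x(k)-y(v)&&\text{for each edge~$k$ of~$K$, going from $u$ to~$v$.}
\end{align*}
The signature is additive in~$P$.

\begin{lemma}\label{L:sound}
  If $P$ has signature $(0,\mathbf1)$, the edges of its charged pieces form a multicut.
\end{lemma}
\begin{proof}
  Since $x$ vanishes around each triangle, its value on a closed walk depends only on the homotopy class of the walk. Since $K$ is cellular, every closed walk is homotopic to one in~$K$, on which $x$ telescopes to zero. So there is $\pi\colon V\to\ZZ^T$ with $x(uv)=\pi(v)-\pi(u)$ for every edge~$uv$. As $K$ is connected, we can add a constant to~$\pi$ so that $\pi=y$ on~$V(K)$.

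  Let $(a,b)\in R$. Since $\mu=\mathbf1$, both $\pi(a)$ and $\pi(b)$ are allowed labels. The $a$-coordinate of~$\pi$ is thus one at~$a$ and zero at~$b$. Every path from $a$ to~$b$ has an edge along which this coordinate decreases, and this edge carries a charged piece.
\end{proof}

A \emphdef{labeling}~$\tau$ assigns an allowed label to each vertex of~$G$. An edge is \emphdef{active} if its endpoints have different labels. The \emphdef{regions} are the connected components, ignoring directions, of $G$ minus the active edges. The pieces of~$\tau$ are the $(uv,\tau(v)-\tau(u))$ for the active edges~$uv$ and the $(v,\tau(v))$ for $v\in V(K)$. Together they have signature $(0,\mathbf1)$. We call $\tau$ \emphdef{optimal} if their total cost is at most the minimum weight of a multicut.

Given a set~$\Sigma$ of signatures, a \emphdef{$\Sigma$-tree} is a rooted tree with at most four children per node and a piece at each leaf, such that the pieces below any node have their signature in~$\Sigma$.

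\begin{proposition}\label{P:dp}
  Suppose that we are given a set~$\Pi$ of pieces and a set~$\Sigma$ of signatures. In time polynomial in $n$, $|\Pi|$, and~$|\Sigma|$, we can compute a multicut that is minimum whenever the pieces of some optimal labeling belong to~$\Pi$ and are the leaves of a $\Sigma$-tree.
\end{proposition}
\begin{proof}
  Nodes with one child can be suppressed. For $j=1,\dots,|E|+|V|$ and each signature in~$\Sigma$, we compute a cheapest $\Sigma$-tree with this signature at the root and with $j$ leaves from~$\Pi$, repetitions allowed. By additivity, it suffices to try all signatures and numbers of leaves for the two to four subtrees of the root. We apply Lemma~\ref{L:sound} to the cheapest tree found with signature $(0,\mathbf1)$. If there is none, we return~$E$.
\end{proof}

For a set~$\LL$ of labels, an \emphdef{$\LL$-term} is a vector, indexed like~$\sigma$, with one entry equal to $\pm A$ for some $A\in\LL$ and all other entries zero. If $|\LL|=O(n)$, the sums of at most $j$ such terms can be listed in $n^{O(j)}$ time.

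\section{Planarization by a Shortest Tour}\label{S:planar}

In Sections \ref{S:planar}--\ref{S:undir}, $G$ is undirected; it will be triangulated only in Section~\ref{S:undir}. We first move each terminal to a new leaf, attached to its old position by an edge heavier than all original edges together.

We work in the cross-metric setting of~\cite{cdv}. Curves and graphs drawn on~$S$ meet~$G$ in finitely many points, which are crossings with edges of~$G$. The \emphdef{length}~$|H|$ of such a drawing~$H$ is the total weight of the edges crossed, with multiplicity. As the only exception, the tours defined below pass through the terminals, at no cost.

If $g>0$, let $K_0$ be a minimum-weight cut graph contained in the dual graph~$G^*$. We prune its leaves, dissolve degree-two vertices, and split high-degree vertices inside the faces of~$G$. Then $K_0$ has size $O(g)$ and maximum degree at most three. We insert a vertex $o\notin G$ on an edge of~$K_0$ and choose a side of this edge at~$o$. If $g=0$, we let $K_0$ be a single point $o\notin G$.

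A \emphdef{tour} is a loop based at~$o$ that visits all terminals, leaves and reaches~$o$ on the chosen side, and is otherwise disjoint from~$K_0$. Consider the graph whose vertices are the faces of $G\cup K_0$, adjacent across the pieces of edges of~$G$. It is planar, since it is drawn in the disk $S\setminus K_0$. Tours correspond, with the same length, to its closed walks through at most $t+1$ prescribed vertices. So we can compute a shortest tour~$\gamma$, of polynomial complexity, in $n^{O(\sqrt t)}$ time. We can take $\gamma$ simple: draw it generically, and at each self-crossing choose the smoothing that leaves a single closed curve.

Let $K=K_0\cup\gamma$, with the terminals as additional vertices. This graph has $O(g+t)$ vertices and edges, maximum degree at most four, and two faces, both disks. It is computed in $n^{O(g+\sqrt t)}$ time.

A \emphdef{ladder} is a continuous map $\phi\colon[0,1]\times[0,8]\to S$ with the following properties. Its nine \emph{rungs} $p_i=\phi(\cdot,i)$, $i=0,\dots,8$, are subpaths of the interiors of edges of~$K$, with pairwise disjoint relative interiors. Its two \emph{rails} $\phi(0,\cdot)$ and $\phi(1,\cdot)$ meet~$K$ only at integer parameters. We write $l_{ij}$ and~$r_{ij}$ for the parts of the rails between $p_i$ and~$p_j$.

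\begin{lemma}\label{L:exchange}
  (a) Let $p$ be a subpath of the interior of an edge of~$K$, and let $q$ be a path homotopic to~$p$ that meets~$K$ only at its endpoints. Then $|p|\le|q|$.

  (b) In every ladder, there are $i<j$ such that $|p_i|+|p_j|\le|l_{ij}|+|r_{ij}|$.
\end{lemma}
\begin{proof}
  Call a connected graph~$H$ drawn on~$S$, possibly with crossings, \emph{filling} if every closed curve on~$S$ is homotopic to a closed walk in~$H$. Cut graphs are filling. We claim that $|H|\ge|K_0|$ for every filling graph~$H$. Indeed, $H$ can be pushed by a homotopy onto a filling subgraph of~$G^*$ of weight at most~$|H|$. In this subgraph, take a spanning tree and $g$ further edges whose fundamental cycles form a basis of $H_1(S;\ZZ/2\ZZ)$. The resulting graph has no non-empty null-homologous even subgraph, so it has a single face. This face has Euler characteristic one and is therefore a disk. This proves the claim.

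  For~(a), replacing $p$ with~$q$ turns $K_0$ into a filling graph if $p\subseteq K_0$, and turns $\gamma$ into a tour if $p\subseteq\gamma$.

  For~(b), assume first that three rungs $p_i,p_h,p_j$, with $i<h<j$, lie in~$K_0$. Remove the interiors of $p_i$ and~$p_j$ from~$K_0$, and add $l_{ij}$ and~$r_{ij}$, attached at the endpoints of these three rungs. Each removed rung is homotopic to a path that follows one rail, then~$p_h$, then the other rail. So the new graph is filling, and the inequality follows from the claim.

  Otherwise, at most two of the nine rungs lie in~$K_0$, so three \emph{consecutive} rungs $p_i,p_h,p_j$ lie in~$\gamma$. Perform the same replacement in~$\gamma$. The result is connected, thanks to~$p_h$, and all its degrees are even. It contains the terminals, and the added paths avoid~$K_0$. An Euler tour of it is thus a tour, of length at least~$|\gamma|$.
\end{proof}

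\section{Structure of a Shortest Multicut Dual}\label{S:struct}

A \emphdef{multicut dual} is a graph embedded on~$S$ that has the two terminals of each pair in different faces. The minimum length of a multicut dual equals the minimum weight of a multicut~\cite[Section~3]{cdv}.

Among the shortest multicut duals in general position with respect to $G\cup K$, let $C$ have the fewest crossings with~$K$. By deleting superfluous edges, we can assume that \emph{every face of~$C$ contains a terminal and every edge of~$C$ separates two distinct faces}. We discard isolated vertices and dissolve degree-two vertices, keeping one vertex on each component that is a cycle. By Euler's formula, $C$ then has $O(g+t)$ vertices and edges~\cite[Lemma~5.1]{cdv}.

\subsection{A Linear Crossing Bound}

\begin{proposition}\label{P:cross}
  The total number of crossings between $C$ and~$K$ is $O(g+t)$.
\end{proposition}
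\begin{proof}
  Every component of~$C$ meets~$K$, since otherwise one of its cycles would bound a disk without terminals. So the overlay of $C$ and~$K$ is connected, and it is cellular because $K$ is. We call its edges \emph{segments} and its faces \emph{cells}. A cell is \emph{plain} if all its corners are crossings; its sides then alternate between $C$ and~$K$. A \emph{square} is a plain cell of degree four.

  No plain cell has degree two. Otherwise, we could push its side in~$C$ just across its side in~$K$. This sweeps over no terminal, does not increase the length by Lemma~\ref{L:exchange}(a), and removes two crossings.

  Euler's formula for the overlay can be written
  \[\sum_{\text{vertices }v}(\deg v-4)+\sum_{\text{cells }c}(\deg c-4)=4g-8.\]
  Crossings contribute zero. The other vertices have total degree $O(g+t)$, so only $O(g+t)$ cells are not plain. A plain cell~$c$ that is not a square has degree at least six, whence $\deg c\le3(\deg c-4)$. Therefore the cells that are not squares have total degree $O(g+t)$. Since $C$ has $O(g+t)$ edges, it now suffices to prove that \emph{no edge of~$C$ has eight consecutive segments with squares on both sides}.

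  Assume the contrary. Let $X_1,\dots,X_8$ be the squares on one side of these segments, and $Y_1,\dots,Y_8$ those on the other side. They lie in two faces $X\ne Y$ of~$C$, respectively. Consider the graph whose nodes are all the squares, with an edge for each segment of~$K$ that has squares on both sides. Its degrees are at most two. It has no cycle, not even a loop, because following the sides in~$C$ around such a cycle would give a closed curve in~$C$ without a vertex. The sequence $X_1,\dots,X_8$ is a non-backtracking walk in this forest. So these squares are distinct, and so are their nine sides in~$K$. The same holds for the~$Y_i$.

  Hence the $X_i$ form a \emph{narrow} ladder, and the $X_i$ and~$Y_i$ together form a \emph{wide} ladder, whose rungs have two segments each. Each rail is a subpath of a single edge of~$C$. Let $X'\ne X$ be the face of~$C$ beyond the rail of the wide ladder that borders the~$X_i$, and define $Y'\ne Y$ similarly. Give each face of~$C$ its own color.

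  \emph{Case 1: $X'=Y$.} (The case $Y'=X$ is symmetric.) Apply Lemma~\ref{L:exchange}(b) to the narrow ladder. Its rails share no segment, because a segment of~$C$ has $X$ on at most one side and the $X_i$ are distinct. Take the part of this ladder between $p_i$ and~$p_j$, extended slightly beyond these two rungs, and recolor it with the color of~$Y$.

  \emph{Case 2: $X',Y'\notin\{X,Y\}$.} Apply Lemma~\ref{L:exchange}(b) to the wide ladder, whose rails lie in different edges of~$C$. Take the part between $p_i$ and~$p_j$, again slightly extended. Recolor its half in~$X$ with the color of~$X'$, and its half in~$Y$ with the color of~$Y'$.

  In both cases, each of $l_{ij}$ and~$r_{ij}$ now has the same color on its two sides. Let $C'$ be obtained from~$C$ by deleting these two paths, slightly extended, and adding two paths that run just outside $p_i$ and~$p_j$. Points of different colors are separated by~$C'$, and no terminal has changed color, so $C'$ is a multicut dual. By the choice of $i$ and~$j$, it is no longer than~$C$. The deleted paths crossed~$K$, whereas the added ones do not. This contradicts the choice of~$C$.
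\end{proof}

\subsection{Enumerating Partitions}

A partition of~$T$ is \emphdef{valid} if no block contains a pair of~$R$. The faces of~$C$ induce a valid partition.

\begin{lemma}\label{L:partitions}
  In $2^{O(g+t)}$ time, we can list valid partitions among which is the one induced by~$C$.
\end{lemma}
\begin{proof}
  By Proposition~\ref{P:cross}, the numbers of crossings on the edges of~$K$ are $O(g+t)$ non-negative integers with sum $O(g+t)$. There are $2^{O(g+t)}$ choices for them. The crossings cut the boundary of each of the two faces of~$K$ into $O(g+t)$ intervals. Within each face, group the intervals that can be joined without meeting~$C$. Since the face is a disk, this is a non-crossing partition, and a cyclic sequence of $j$ elements has at most $4^j$ of those. Gluing the two disks back along~$K$, we see that these data determine which terminals share a face of~$C$. We try all choices and keep the valid outcomes.
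\end{proof}

\section{Dealing With Each Partition}\label{S:undir}

Let $\omega=\sqrt{(g+1)(g+t)}$, which is $\Theta(\sqrt{g^2+gt+t})$.

\begin{proposition}\label{P:partition}
  Given a valid partition~$\LL$, we can compute in $n^{O(\omega)}$ time a multicut that is minimum whenever the terminals of each face of~$C$ lie in a single block of~$\LL$.
\end{proposition}
\begin{proof}
  We overlay $K$ on~$G$, give weight zero to the edges coming from~$K$, and triangulate. We still call the result~$G$; now $K$ is a frame. Assume that $\LL$ satisfies the condition in the statement. We exhibit sets $\Pi$ and~$\Sigma$ for Proposition~\ref{P:dp}.

  \emph{An optimal labeling.} We can assume that $C$ is in general position with respect to the new graph. Label each vertex with the block that contains the terminals of its face of~$C$. Every active edge is crossed by~$C$. So this labeling is optimal, and $O(g+t)$ active edges lie on~$K$. As long as some region is disjoint from~$K$, give it the label of an adjacent region; this only shrinks the set of active edges. In the resulting optimal labeling~$\tau$, every region meets the connected graph~$K$. Hence there are $O(g+t)$ regions.

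  \emph{An ordering of its pieces.} Let $C^+$ be the subgraph of the dual graph formed by the duals of the active edges. Its degrees are two or three, and its faces correspond to the regions. By Euler's formula, it has $O(g+t)$ vertices of degree three. Since each of its faces meets~$K$, so does each of its components. Let $H=K\cup C^+$, where the vertices are those of $K$ and~$C^+$ and the midpoints of the active edges. Each piece of~$\tau$ is located at its own vertex of~$H$.

  The graph~$H$ is a subdivision of a simple graph~$H'$ of size $O(g+t)$ and maximum degree at most four. Take a path decomposition of~$H'$ of width $O(\omega)$ and order the vertices by their first bag. The edges leaving a prefix of this order are all incident to a single bag, so there are $O(\omega)$ of them. Insert the subdivision vertices of each edge, in order, right after the earlier endpoint of that edge. We obtain an ordering of~$V(H)$ in which $O(\omega)$ edges leave each prefix.

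  \emph{The signature of a prefix.} Let $(\sigma,\mu)$ be the signature of the pieces located in a prefix~$Z$. For a triangle~$f$, we have $\sigma(f)=0$ if all or none of its active edges have their midpoints in~$Z$. Otherwise, $\sigma(f)$ is a signed sum of at most four labels, and an edge of~$H$ inside~$f$ leaves~$Z$.

  An edge~$k$ of~$K$ is divided into edges of~$H$, on which the label is constant; call these labels $A_0,\dots,A_p$. The successive pieces along~$k$ contribute
  \[A_0,\quad A_1-A_0,\quad\dots,\quad A_p-A_{p-1},\quad -A_p\]
  to the entry of~$k$. Summing over those in~$Z$ leaves one signed label for each edge of~$H$ on~$k$ that leaves~$Z$. Altogether, $\sigma$ is a sum of $O(\omega)$ $\LL$-terms.

  Finally, $\mu$ is the indicator vector of a subset of~$V(K)$ with $O(\omega)$ edges of~$K$ leaving it. As $K$ is connected, these edges determine the subset up to complementation.

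  Let $\Sigma$ be the set of all signatures of this form; it can be listed in $n^{O(\omega)}$ time without knowing~$\tau$. Let $\Pi$ consist of the polynomially many pieces $(v,A)$ and $(e,B-A)$ with $A,B\in\LL$; their signatures also have this form. Adding the pieces of~$\tau$ one at a time, in the above order, gives a $\Sigma$-tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:undir}]
  We compute~$K$ in $n^{O(\omega)}$ time, apply Proposition~\ref{P:partition} to each partition from Lemma~\ref{L:partitions}, and return the lightest multicut found. The factor $2^{O(g)}$ is absorbed by $n^{O(\omega)}$. If $R$ consists of all pairs separated by a partition~$\LL$, then no face of~$C$ meets two blocks of~$\LL$, so a single application of Proposition~\ref{P:partition} suffices.
\end{proof}

\section{Structure of a Directed Multicut}\label{S:dirstruct}

From now on, $G$ is a directed triangulation. Paths and walks ignore the directions unless they are called directed. Any cut graph in~$G$ that contains~$T$ and has $O(g+t)$ vertices and edges can serve as the frame~$K$. To get one, delete the edges dual to a spanning tree of~$G^*$, prune the non-terminal leaves repeatedly, and dissolve the non-terminal vertices of degree two.

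Fix a minimum multicut~$E'$. Let $\tau(v)$ be the set of terminals from which there is a directed path to~$v$ in $G-E'$. These labels are allowed, and every edge~$uv$ with $\tau(u)\not\subseteq\tau(v)$ belongs to~$E'$. So $\tau$ is an optimal labeling.

For two labels $A$ and~$B$, let $\delta(A,B)$ be $0$ if $A=B$, $1$ if one strictly contains the other, and $2$ if they are incomparable. This is a metric. The \emphdef{variation} of a walk is the sum of $\delta(\tau(u),\tau(v))$ over its edges~$uv$.

\begin{lemma}\label{L:ear}
  Let $U\supseteq T$ be a union of regions, and assume that some vertex outside~$U$ has a non-empty label. Then there is a path of variation two whose endpoints are in~$U$ and have incomparable labels, and whose interior vertices, of which there is at least one, are outside~$U$.
\end{lemma}
\begin{proof}
  Choose a region~$Q$ outside~$U$ whose label~$A$ is non-empty and, subject to this, inclusionwise minimal. For each $s\in A$, take a directed path from $s$ to~$Q$ in $G-E'$. Since $s\in U$, this path has a vertex~$u_s$ just before its first vertex in~$Q$. We have $s\in\tau(u_s)\subseteq A$, and the inclusion is strict because $u_s\notin Q$. By the minimality of~$A$, $u_s\in U$. The sets $\tau(u_s)$ are proper subsets of~$A$ that cover~$A$, so two of them are incomparable. Join the two corresponding vertices through~$Q$.
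\end{proof}

We grow a subgraph~$H$ of~$G$, starting with the vertices of~$K$ and no edge. Until $H=G$, we apply the first possible rule in the following list.
\begin{enumerate}
\item Add a missing edge with both endpoints in~$H$.
\item Add a non-active edge that joins $H$ to a new vertex.
\item If a vertex outside~$H$ has a non-empty label, add a path given by Lemma~\ref{L:ear} for $U=V(H)$. (This set is a union of regions, since Rule~2 does not apply.)
\item Add any edge that joins $H$ to a new vertex.
\end{enumerate}
Each step adds at most two active edges, and replaces one face of~$H$ with one or two faces, its \emph{children}. The faces that occur thus form a rooted tree, whose leaves are the triangles of~$G$.

For such a face~$F$, let $\bar F$ be the compact connected surface obtained from~$F$ by removing a thin open neighborhood of~$H$. Each of its boundary circles follows a facial walk of~$F$, possibly reduced to a vertex. Let $\chi(F)$ be the Euler characteristic of~$\bar F$, and let $\Phi(F)$ be the total variation of these facial walks.

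\begin{proposition}\label{P:width}
  Every face~$F$ that occurs has $O(g+t)$ facial walks and satisfies $\Phi(F)=O(g+t)$.
\end{proposition}
\begin{proof}
  At the root, $\Phi=0$ and $\chi=\chi_0:=2-g-|V(K)|$. We always have $\chi\le1$, with equality only for a disk. Let us compare a face~$F$ with a child~$F_1$.

  Rule~2 changes neither $\chi$ nor~$\Phi$. Rules 1 and~3 cut~$F$ along a path~$q$ of variation at most two. This variation equals the $\delta$-distance between the labels of the endpoints of~$q$, so no walk with the same endpoints has smaller variation. The Euler characteristics of the children add up to $\chi(F)+1$, which leaves two possibilities.
  \begin{itemize}
  \item $\chi(F_1)\ge\chi(F)+1$. Since $q$ appears at most twice on the boundary of~$F_1$, we have $\Phi(F_1)\le\Phi(F)+4$.
  \item $\chi(F_1)=\chi(F)$, and there is another child, which is a disk. This disk is bounded by~$q$ and a walk~$q'$ with the same endpoints. The boundary of~$F_1$ is that of~$F$ with $q$ in place of~$q'$, so $\Phi(F_1)\le\Phi(F)$.
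  \end{itemize}

  Rule~4 preserves~$\chi$. It increases $\Phi$ by at most two, because the new vertex has the empty label. We claim that it is used at most once on each branch of the tree. When it is applied to~$F$, every edge inside~$F$ has an endpoint inside~$F$, as Rule~1 does not apply. The triangles of~$F$ are connected through these edges, and any two vertices of a triangle are adjacent. So the vertices inside~$F$ induce a connected graph. They all have the empty label, as Rule~3 does not apply. Once one of them is in~$H$, Rule~2 remains available until all of them are. This proves the claim.

  Hence $\chi(F)\ge\chi_0$ and $\Phi(F)\le4(1-\chi_0)+2$. Finally, $\bar F$ has at most $2-\chi(F)$ boundary circles.
\end{proof}

\section{Enumerating Signatures in the Directed Case}\label{S:enum}

By Proposition~\ref{P:width}, only $O(g+t)$ labels appear on the boundary of any one face. We enumerate first these labels, and then the positions of the boundary with respect to~$K$.

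\subsection{The Labels}

Trying all choices of $O(g+t)$ labels would take $2^{O(t(g+t))}$ time, which is already enough for fixed $g$ and~$t$. The next lemma avoids this factor.

\begin{lemma}\label{L:labels}
  Let $m=O(g+t)$. In $n^{O(g+t)}$ time, and without knowing~$E'$, we can list sets of $O(g+t)$ labels such that the labels of any $m$ vertices belong to one of these sets.
\end{lemma}
\begin{proof}
  Consider a machine that stores labeled \emph{tokens}. Each token has two ends, and ends can be linked in pairs, so that the tokens form disjoint paths and cycles. A \emph{free operation} replaces one or more consecutive tokens with one or more consecutive tokens, each labeled with the union of the old labels. The \emph{paid operations} are: create an unlinked token with a singleton label; add a link; cut a link; output the label of an unlinked token and discard the token. We show that the desired non-empty labels are output by a run with $O(n)$ free and $O(g+t)$ paid operations, and then that such runs have few possible outputs.

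  \emph{Constructing the run.} In $G-E'$, attach a new source leaf to each terminal and a new sink leaf to each of the $m$ vertices. Contract the strongly connected components, delete the loops, and delete all vertices that are on no directed path from a source leaf to a sink leaf. The resulting graph~$J$, which we can assume to be non-empty, is acyclic and embedded on~$S$. Its only sources and sinks are the remaining new leaves. Label each edge with the terminals whose source leaf reaches its tail. The desired labels are those of the edges entering the sinks.

  A corner of~$J$ is a \emph{peak} if both its edges enter its vertex, a \emph{valley} if both leave it, and \emph{mixed} otherwise. Let $2a(v)$ be the number of mixed corners at~$v$; we have $a(v)\ge1$ except at the leaves. A facial walk~$f$ has as many peaks as valleys, say $b(f)$, and $b(f)\ge1$ by acyclicity. Counting corners gives $\sum a(v)+\sum b(f)=|E(J)|$. Euler's formula then yields the classical index inequality
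  \[\sum_v(a(v)-1)+\sum_f(b(f)-1)\le g-2.\]
  Call a peak \emph{bad} if its facial walk has another peak. Only the $O(g+t)$ leaves contribute negatively above. So there are $O(g+t)$ bad peaks, and the values $a(v)\ge2$ sum to $O(g+t)$.

  We process the vertices in topological order. The tokens are the edges from processed to unprocessed vertices, and the ends of a token are the two sides of the edge. On each facial walk that is not entirely processed, every maximal interval of processed vertices is flanked by two such sides, which we link.

  Suppose that the next vertex~$v$ has $a(v)=1$ and no bad peak. At each of its peaks, the rest of the facial walk is processed, so the two incoming edges are linked there. Processing~$v$ creates a link at each of its valleys. At its two mixed corners, a link passes from an incoming to an outgoing edge. This is a free operation.

  At any other non-leaf vertex~$v$, cut the links of the incoming edges at the mixed corners and at the bad peaks. Link the resulting paths of incoming edges into one, and replace it with the outgoing edges by a free operation. Cut these into the blocks that they form around~$v$, and add the missing links. Links not involving an edge incident to~$v$ are unaffected. So the number of paid operations is linear in $a(v)$ plus the number of bad peaks at~$v$. A leaf needs $O(1)$ paid operations, including one creation or output. The total is $O(g+t)$.

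  \emph{Listing the outputs.} We represent a path of tokens by a word over~$T$ in which some positions are \emph{left markers} and some are \emph{right markers}. The invariant is that each token~$x$ can be assigned an interval $[l_x,r_x]$, from a left marker to a right marker, such that:
  \begin{itemize}
  \item the letters in this interval form the label of~$x$;
  \item if $y$ follows~$x$, then $l_x\le l_y\le r_x+1$ and $r_x\le r_y$;
  \item the intervals cover the word.
  \end{itemize}
  A cycle is represented in the same way after unrolling it. Its word, markers, and intervals are periodic, with one period per turn, and we store one period. The point is that we store only the marked words, \emph{not} the tokens or their intervals.

  A free operation changes no marked word: the new tokens are assigned the union of the old intervals. A creation adds a one-letter word with two markers. Adding a link either makes a word periodic, or concatenates two words, possibly after reversing them (which exchanges left and right markers). An output is the set of all letters of a word. When a link is cut, each resulting path, with first token~$x$ and last token~$y$, receives the factor $[l_x,r_y]$ of the word, the left markers in $[l_x,l_y]$, and the right markers in $[r_x,r_y]$. By monotonicity, this duplicates at most one marker of each kind.

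  All these operations preserve the invariant, and there are always $O(g+t)$ markers. When a cycle is formed, each interval is at most one period long, and a free operation increases the maximum length by at most one period. So the positions $l_x,l_y,r_x,r_y$ used in cutting a cycle lie within $O(n)$ consecutive periods. Consequently, a paid operation has $n^{O(1)}$ possible effects on the marked words, and multiplies their total length by at most $O(n)$. We try all sequences of $O(g+t)$ such effects, in $n^{O(g+t)}$ time. For each of them, we list the set of its outputs together with the empty label.
\end{proof}

\subsection{The Boundary Curves}

For a face~$F$ occurring in Section~\ref{S:dirstruct}, let $P_F$ be the set of edge pieces of~$\tau$ whose edges lie inside~$F$.

\begin{proposition}\label{P:enum}
  In $n^{O(g+t)}$ time, and without knowing~$E'$, we can list signatures among which are those of all the sets~$P_F$.
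\end{proposition}
\begin{proof}
  Let $m=\Theta(g+t)$ bound $\Phi(F)$, the number of facial walks of~$F$, and the number of edges of~$K$. At most $2m$ labels appear on these facial walks. By Lemma~\ref{L:labels}, we can guess a set~$\LL$ of $O(m)$ labels containing them. The signature of~$P_F$ has the form $(\sigma,0)$.

  A triangle outside~$F$ has entry zero. For a triangle in~$F$, the label differences along its three sides sum to zero, so its entry is minus the contribution of its sides in~$H$. These sides lie on the facial walks of~$F$. Hence the part of~$\sigma$ indexed by the triangles is a sum of at most $2m$ $\LL$-terms, which leaves $n^{O(m)}$ possibilities.

  Now consider an edge~$k$ of~$K$. Its endpoints are in~$H$. Each crossing of~$k$ with~$\partial\bar F$ lies next to a vertex of a facial walk of~$F$, and we give it the label of that vertex. Along~$k$, the crossings alternately enter and leave~$\bar F$. By telescoping, $\sigma(k)$ is the alternating sum of their labels, starting with a minus sign. There are $O(n)$ crossings in total, at most two per edge of~$G$.

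  Cut $S$ along~$K$ into a polygon~$D$ with at most $2m$ sides. Each crossing gives two \emph{twin} points on~$\partial D$. Ignoring the circles that miss~$K$, the arcs of~$\partial\bar F$ form a non-crossing perfect matching of these points by \emph{chords}. Identifying twins turns the chords into at most $m$ cycles. Call a chord \emph{special} if its ends have different labels. There are at most $\Phi(F)\le m$ special chords.

  Suppose that a non-special chord joins two consecutive points on the same side of~$D$. The two corresponding crossings cancel in the alternating sum. Delete them and the chord, and fuse the two chords that ended at the twin points (if these are the same chord, delete it). The twin points were consecutive as well, so the matching remains non-crossing. The alternating sums are unchanged, and neither the number of cycles nor the number of special chords increases. Repeat this as long as possible.

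  Read the final matching, starting from a corner of~$D$, as a well-parenthesized word. An occurrence of ``$()$'' either is a special chord or surrounds a corner of~$D$, so there are at most $3m$ occurrences. The word therefore has at most $6m$ maximal runs of equal parentheses, and is determined by their lengths. We guess these lengths, the number of remaining crossings on each edge of~$K$, and the special chords. Removing the special chords breaks the cycles into at most $2m$ parts, each with a single label in~$\LL$, which we also guess. These $n^{O(m)}$ choices determine $\sigma(k)$ for all edges~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dir}]
  Let $\Pi$ be the set of all $O(3^tn)$ pieces. Take the tree of faces of Section~\ref{S:dirstruct}. Below each face, attach the pieces of the at most two active edges added to it in the step that creates its children. Delete the subtrees without pieces. Every node has at most four children, and the pieces below~$F$ are exactly those of~$P_F$. Above the root, add the vertex pieces of~$\tau$ one at a time.

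  The signature at one of these last nodes is $(0,\mathbf1)$ minus the signature of the missing vertex pieces. So $\mu\in\{0,1\}^{V(K)}$, and $\sigma$ is a sum of $O(g+t)$ terms whose labels are those of vertices of~$K$. By Lemma~\ref{L:labels}, we can list a superset of these signatures in $n^{O(g+t)}$ time. Let $\Sigma$ consist of this list, that of Proposition~\ref{P:enum}, and the signatures of the single pieces. Our tree is a $\Sigma$-tree, and Proposition~\ref{P:dp} returns a minimum multicut in $n^{O(g+t)}$ time.
\end{proof}

\appendix

\section{No Square Root for Planar Digraphs}\label{A:clique}

The following reduction is modeled, through planar duality, on the one of Chitnis et al.~\cite{cfhm} for directed Steiner networks.

\begin{proposition}
  Deciding whether a graph~$\Gamma$ has a clique of size~$k$ reduces in polynomial time to the minimum multicut problem in a planar digraph with at most $4k$ terminals.
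\end{proposition}
\begin{proof}
  Let $V(\Gamma)=\{1,\dots,N\}$ with $k\le N$, and put $M=kN$ and $\Delta=2kM+1$. Two indices $p=(i-1)N+u$ and $q=(j-1)N+v$, where $1\le i,j\le k$ and $u,v\in V(\Gamma)$, are \emph{compatible} if either $p=q$, or $i\ne j$ and $uv$ is an edge of~$\Gamma$. The vertex set of the digraph is $\{0,\dots,M\}^2$, and \emph{mirroring} means exchanging the two coordinates. The edges are:
  \begin{itemize}
  \item all edges $(p,q)\to(p-1,q)$ and their mirror images, with a prohibitive weight;
  \item for $1\le p\le M$, the \emph{heavy} edges $(p-1,0)\to(p,0)$ of weight $\Delta(M+1+p)$ and $(p-1,M)\to(p,M)$ of weight $\Delta(M+1-p)$, and their mirror images;
  \item for $1\le p,q\le M$, \emph{light} edges of weight one: the edge $(p-1,q-1)\to(p,q)$ if $p$ and~$q$ are compatible, and otherwise the two edges $(p-1,q)\to(p,q)$ and $(p,q-1)\to(p,q)$.
  \end{itemize}
  This digraph is planar. The pairs are $\big(((i-1)N,M),(iN,0)\big)$ for $1\le i\le k$, and their mirror images. The budget is $B=2k\Delta(2M+2)+2kM-k^2$.

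  Consider a multicut of weight at most~$B$, and let $U_i$ be the set of vertices still reachable from $((i-1)N,M)$. It is closed under decreasing either coordinate. Let $p_i$ and~$p_i'$ be least such that $(p_i,0)\notin U_i$ and $(p_i',M)\notin U_i$. Then $(i-1)N<p_i'\le p_i\le iN$, and two heavy edges of total weight $\Delta(2M+2+p_i-p_i')$ leave~$U_i$. The $2k$ pairs give distinct heavy edges, so the budget forces $p_i=p_i'$. Thus $U_i=\{(p,q):p<p_i\}$. Likewise, the mirrored pairs give sets $\{(p,q):q<q_j\}$ with $(j-1)N<q_j\le jN$.

  Conversely, for any such indices $p_i$ and~$q_j$, the edges leaving these $2k$ sets form a multicut. Exactly $M$ light edges leave each set. The sets defined by $p_i$ and~$q_j$ share one of them if $p_i$ and~$q_j$ are compatible, and no other sharing occurs. So the budget can be met if and only if all $k^2$ pairs $(p_i,q_j)$ can be made compatible, that is, if and only if $\Gamma$ has a clique of size~$k$.
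\end{proof}

Hence an $f(t)n^{o(t)}$-time algorithm for planar digraphs would find $k$-cliques in $f'(k)N^{o(k)}$ time. An $n^{O(t^{1-\varepsilon})}$-time algorithm would solve the clique problem in $2^{O(N^{1-\varepsilon}\log N)}$ time, contradicting SH.

\begin{thebibliography}{99}
\small

\bibitem{cen} E.~W. Chambers, J.~Erickson, and A.~Nayyeri. Minimum cuts and shortest homologous cycles. In \emph{Proc. SoCG}, 2009.

\bibitem{cj} C.~Chekuri and R.~Jain. Node-weighted multicut in planar digraphs. arXiv:2601.20038, 2026.

\bibitem{cfhm} R.~Chitnis, A.~E. Feldmann, M.~Hajiaghayi, and D.~Marx. Tight bounds for planar strongly connected Steiner subgraph with fixed number of terminals (and extensions). \emph{SIAM J. Comput.}, 49(2):318--364, 2020.

\bibitem{ccmm} V.~Cohen-Addad, \'E.~Colin de Verdi\`ere, D.~Marx, and A.~de Mesmay. Almost tight lower bounds for hard cutting problems in embedded graphs. \emph{J. ACM}, 68(4), 2021.

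\bibitem{cdv} \'E.~Colin de Verdi\`ere. Multicuts in planar and bounded-genus graphs with bounded number of terminals. \emph{Algorithmica}, 78:1206--1224, 2017. Numbering as in arXiv:1502.00911.

\bibitem{djpsy} E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, and M.~Yannakakis. The complexity of multiterminal cuts. \emph{SIAM J. Comput.}, 23(4):864--894, 1994.

\bibitem{eh} J.~Erickson and S.~Har-Peled. Optimally cutting a surface into a disk. \emph{Discrete Comput. Geom.}, 31(1):37--59, 2004.

\bibitem{fm} A.~E. Feldmann and D.~Marx. The complexity landscape of fixed-parameter directed Steiner network problems. In \emph{Proc. ICALP}, 2016.

\bibitem{fhlm} J.~Focke, F.~H\"orsch, S.~Li, and D.~Marx. Multicut problems in embedded graphs: the dependency of complexity on the demand pattern. In \emph{Proc. SoCG}, 2024. arXiv:2312.11086.

\bibitem{gvy94} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Multiway cuts in directed and node weighted graphs. In \emph{Proc. ICALP}, 1994.

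\bibitem{gvy97} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. \emph{Algorithmica}, 18(1):3--20, 1997.

\bibitem{km} P.~N. Klein and D.~Marx. Solving planar $k$-terminal cut in $O(n^{c\sqrt k})$ time. In \emph{Proc. ICALP}, 2012.

\bibitem{kmtsp} P.~N. Klein and D.~Marx. A subexponential parameterized algorithm for subset TSP on planar graphs. In \emph{Proc. SODA}, 2014.

\bibitem{marx} D.~Marx. A tight lower bound for planar multiway cut with fixed number of terminals. In \emph{Proc. ICALP}, 2012.

\bibitem{mpp} D.~Marx, M.~Pilipczuk, and M.~Pilipczuk. On subexponential parameterized algorithms for Steiner tree and directed subset TSP on planar graphs. In \emph{Proc. FOCS}, 2018.

\bibitem{sh} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

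\bibitem{mt} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{pvl} S.~Pandey and E.~J. van Leeuwen. Planar multiway cut with terminals on few faces. In \emph{Proc. SODA}, 2022. arXiv:2506.23399.

\bibitem{schrijver} A.~Schrijver. Finding $k$ disjoint paths in a directed planar graph. \emph{SIAM J. Comput.}, 23(4):780--788, 1994.

\end{thebibliography}

\end{document}
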